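# Bose Polaron Spectra Across the Berezinskii–Kosterlitz–Thouless Transition: Solution of the Dilute Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent work on an attractive impurity in a finite two-dimensional Bose gas found two polaron branches and a nonmonotonic energy, using a truncated $T$ matrix that could not treat the crossover to the normal gas. We solve the same equal-mass problem in the dilute limit. Starting from the classical-field equations and the standard equal-time statistics of the gas, we prove that one flow equation determines the zero-momentum spectrum below, at and above the superfluid transition. The result is nonperturbative in the ratio of the impurity and boson couplings and holds for boxes of any size above the healing length. At a fixed coupling ratio the spectrum has a closed form, with two sharp lines and two continuous bands. The lines survive the thermodynamic limit. The dominant attractive line first rises with temperature and then falls, and a sign in the weak-coupling $T$-matrix pole equation must be reversed. For stronger impurity coupling we obtain the linewidth through the transition.

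## I. Introduction

A mobile impurity is dressed by the excitations of its host, so its spectrum carries information about that host. Cold atoms realize this polaron problem in a Bose gas with tunable coupling and temperature [1].

In three dimensions, the thermal energy shift is known perturbatively [2]. The extended non-self-consistent $T$ matrix (e-NSCT) predicts that the attractive polaron splits into two branches [3]. Field, Levinsen and Parish found that the number of branches depends on the truncation and argued for a single broad peak [4]. Exact thermal spectra are available for an ideal gas when recoil is neglected [5]. In a related problem, Oktel and Levitov showed that exchange between condensed and thermal atoms splits the absorption line of a Bose gas into a doublet [6].

In two dimensions (2D), the phase of the condensate fluctuates on all scales. Pastukhov treated the impurity perturbatively at low temperature [7], and Comaron *et al.* simulated its spectrum with classical fields across the Berezinskii–Kosterlitz–Thouless (BKT) transition [8]. The closest work is that of Velasco *et al.* [9], who combined e-NSCT with Monte Carlo condensate fractions in a finite box. They obtained a phonon-activation temperature and a nonmonotonic lower branch. They used different baths on the two sides of a crossover temperature $\Theta_c$, excluded the interval around it, and left a unified description as an open problem.

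In this work we give such a description in the dilute limit, with no truncation in the number of bath excitations. The two-level exchange mechanism that appears in it is due to Ref. [6]. The new results are the flow equation, the proof that it is exact in this limit, and the resulting 2D line shapes and size dependence.

Sections II and III describe the bath and its momentum windows. Section IV derives the flow equation, and Sec. V evaluates it. Section VI discusses observability and limitations, and Sec. VII concludes. The convergence proof is in the Appendix.

## II. The dilute 2D Bose gas

We consider bosons of mass $m$, density $n$ and coupling $g_{BB}>0$ in a periodic box of side $L$, with $\hbar=k_B=1$. The impurity has the same mass and coupling $g$. For an attractive impurity with two-body binding energy $E_B$, the coupling at the thermal scale is $g=-4\pi/[m\ln(T/E_B)]$. We define

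$$
\Lambda=\ln\frac{T}{g_{BB}n},\quad \tau=\frac{mT\Lambda}{2\pi n},\quad b=\frac{g_{BB}}{|g|},\quad \gamma=\frac{\ln(1/b)}{\Lambda},\quad y_L=\frac{\ln(m|g|nL^2)}{\Lambda}. \tag{1}
$$

The **dilute limit** is $\Lambda\to\infty$ with the other parameters converging to values $0<\tau<\infty$, $b<\infty$, $0\le\gamma<1$ and $\gamma\le y_L\le\infty$. We require $L\ge\xi=(mg_{BB}n)^{-1/2}$ but put no upper bound on $L$.

The BKT point obeys $2\pi n/mT=\ln(380/mg_{BB})$ [10], so $\tau\to T/T_{\rm BKT}$. For $L\gg\xi$, the crossover excluded in Ref. [9] lies at $\tau=1$. A fixed coupling ratio has $\gamma=0$, whereas $\gamma>0$ describes $g_{BB}n\ll|g|n\ll T$ and has $b=0$.

The injection overlap is the amplitude for the impurity to remain at zero momentum in the operator potential $g\hat n(\mathbf r,t)$, which evolves with the bath Hamiltonian alone. Almost all atoms occupy modes with populations $T/\varepsilon_k\gg1$. We therefore use a classical field $\psi$ cut off at $\varepsilon_k\sim T$ [8,11].

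The neglected commutators have two effects. They change a Wick contraction by a density $O(mT)=O(n/\Lambda)$, and they renormalize $g$ by a relative amount $m|g|\Lambda=2\pi\tau|g|n/T$. Both vanish in the dilute limit, as does $E_B/|g|n$.

Until Sec. V we measure energy in $|g|n$, length in $(m|g|n)^{-1/2}$ and density in $n$. Let $s=\operatorname{sgn}g$ and $\rho_0=\max(1-\tau,0)$. After the mean-field phases are removed, the bath and the impurity wave function $\phi$ obey

$$
\begin{aligned}
i\partial_t\psi&=-\tfrac12\nabla^2\psi+b\,(|\psi|^2-2+\rho_0)\psi,\\
i\partial_t\phi&=-\tfrac12\nabla^2\phi+s\,(|\psi|^2-1)\phi,\qquad \phi(\mathbf r,0)=1 .
\end{aligned} \tag{2}
$$

The first equation is projected onto the retained modes and leaves the Gibbs ensemble invariant. Brackets denote the average over that ensemble and over position, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. The normalized spectral function is defined by

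$$
S(t)=\langle\phi(\mathbf r,t)\rangle=\int dx\,A(x)e^{-ixt},
$$

where $x$ is the detuning from $gn$.

We take two **equal-time** properties of the gas as input.

**(i)** The field has the quasicondensate form [10,12]

$$
\psi=e^{i\Theta}(\Psi+\zeta)+o(1),\qquad \Psi=\sqrt{\rho_0}\,e^{i\theta}+\chi, \tag{3}
$$

with the error measured in $\|\cdot\|_2$. The phases $\theta,\Theta$ and the circular complex thermal fields $\chi,\zeta$ are independent homogeneous Gaussian fields. Their spectra are proportional to $1/k^2$ in the windows specified in Sec. III. The strongly fluctuating modes near $k\sim1/\xi$ carry a vanishing fraction of the density and belong to the error term, also at the transition.

**(ii)** Large densities are exponentially rare: $\langle e^{c|\psi|^2}\rangle$ stays bounded for some $c>0$.

We use these as the standard description of the dilute gas and do not prove them here. Nothing is assumed about time-dependent correlations.

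## III. Momentum windows

Each unit of $\ln\varepsilon_k$ holds a thermal density $mT/2\pi$. The thermal atoms extend from $\varepsilon_k\sim T$ down to $Te^{-h\Lambda}$, where $h=\min(1,1/\tau)$. The lower end is set by the interaction in the superfluid and by the effective chemical potential in the normal gas [10]. We label a mode by $y=|\ln k^2|/\Lambda$ and distinguish three windows.

- *Fast atoms.* The field $\zeta$ contains the thermal modes with $k>1$. Its variance per unit $y$ is $\nu(y)=\tau$ for $\max(0,1-\gamma-h)<y<1-\gamma$, and $\nu(y)=0$ elsewhere.

- *Slow atoms.* The field $\chi$ contains the thermal modes with $k<1$. Its variance per unit $y$ is $\tau$ for $0<y<y_s$, where $y_s=\max(0,\gamma+h-1)$.

- *Phase fluctuations.* For $\tau<1$, the phase modes have $k<1$ and variance $\tau/2\rho_0$ per unit $y$, for $\gamma<y<y_L$. This gives the usual algebraic decay with exponent $\eta=mT/(2\pi n\rho_0)$. Modes with $y<1$ form $\theta$, and the rest form $\Theta$.

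The mean slow density is

$$
\rho_s=\langle|\Psi|^2\rangle=\rho_0+\tau y_s=\max[1-(1-\gamma)\tau,\,0],
$$

and $\rho_s+\langle|\zeta|^2\rangle=1$.

Fast and slow modes share the label $y$ for a physical reason. During the response time of the impurity, a fast atom at $y$ travels a distance $e^{\Lambda y/2}$. It averages over slow modes with $y'<y$ and sees those with $y'>y$ as uniform.

## IV. Bose polaron at finite temperature

### A. Perturbation theory

We first recall the second-order result [2,7], in physical units. For equal masses and Bogoliubov energies $E_k$, the on-shell thermal shift is

$$
\Delta E=\frac{g^2n}{L^2}\sum_{\mathbf k\ne0}\frac{\varepsilon_k}{E_k}f_B(E_k)\left[\frac1{E_k-\varepsilon_k}-\frac1{E_k+\varepsilon_k}\right]
=\frac{g^2}{g_{BB}L^2}\sum_{\mathbf k\ne0}\frac{\varepsilon_k}{E_k}f_B(E_k). \tag{4}
$$

It is exponentially small below the activation temperature of Ref. [9] and grows as $T^3$ in the phonon regime. For $T\gg g_{BB}n$ it becomes $g^2n\tau/g_{BB}$. This is comparable to $|g|n$ when $|g|\sim g_{BB}$, so all orders in $g$ are needed even in a very dilute gas.

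### B. Nonperturbative flow equation

**Theorem.** *Assume (i) and (ii). In the dilute limit, the overlap $S(t)$ of Eq. (2) converges uniformly on bounded time intervals. For $\operatorname{Im}z>0$, the limiting Green's function is*

$$
G(z)=\int\frac{A(x)\,dx}{z-x}=\mathcal G(y=1,\rho=\rho_0),
$$

*where three functions of $(y,\rho)$ obey*

$$
\begin{aligned}
\partial_y\Pi&=\mathcal L_0\Pi+s\,\nu\,\Pi^2/d,\\
\partial_y\beta&=\mathcal L_1\beta+s\,\nu\,\Pi\beta/d,\\
\partial_y\mathcal G&=\mathcal L_0\mathcal G+\nu\,\rho\,\beta^2/d,
\end{aligned} \tag{5}
$$

*with initial values*

$$
\mathcal G=\beta=\frac1{z-s(\rho-\rho_s)},\qquad \Pi=1+s\rho\,\mathcal G\qquad(y=0). \tag{6}
$$

*For $y<y_s$,*

$$
\mathcal L_l=\tau\big[\rho\,\partial_\rho^2+(1+l)\partial_\rho\big],\qquad d=z+b\rho_0-s(\rho+\tau y-\rho_s).
$$

*For $y>y_s$, one sets $\rho=\rho_0$, $d=z+b\rho_0$ and $\mathcal L_0=0$. There $\mathcal L_1=-\tau/4\rho_0$ for $y<y_L$ and $\mathcal L_1=0$ beyond. If $\rho_0=0$, the flow stops at $y_s$.*

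Equation (5) is understood as the limit of the recursion (9) below, whose convergence is part of the theorem. Convergence of $S(t)$ implies convergence of the spectrum at any resolution that is a fixed fraction of $|g|n$.

*Resonant states.* Divide $0<y<1$ into $J$ equal shells. Let $\zeta_j$ be the fast field in shell $j$, with variance $\nu_j$, and let $X_j=(\chi_j,\theta_j)$ be the slow fields. All are evaluated at the impurity position. Let $\mathsf E_j$ average over $X_1,\dots,X_j$.

The Appendix proves that, up to vanishing errors, the wave function stays in the closed span $\mathcal R$ of the states

$$
f=u(X_1,\dots,X_J)+\sum_j\zeta_j\,w_j(X_{j+1},\dots,X_J), \tag{7}
$$

with $J$ arbitrarily large. In the second term the impurity has exchanged places with a fast atom. Because the masses are equal, this costs no kinetic energy.

The evolution on $\mathcal R$ is generated by

$$
H=PVP-b\rho_0Q,\qquad V=s\big[|\Psi|^2-\rho_s+\Psi\zeta^*+\Psi^*\zeta+{:}|\zeta|^2{:}\big].
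$$

Here $P$ projects onto $\mathcal R$, $Q$ projects onto the $w_j$ terms, and colons denote Wick ordering. Thus $G=\langle1|(z-H)^{-1}|1\rangle$.

*Elimination of the shells.* Put $\sigma_j=\sum_{i>j}\nu_iw_i$. Wick's theorem turns $(z-H)f=1$, restricted to $J$ shells, into

$$
\begin{aligned}
\big[z-s(|\Psi|^2-\rho_s)\big]u&=1+s\Psi\sigma_0,\\
d_jw_j&=s\,\mathsf E_j[\Psi^*u+\sigma_0],
\end{aligned} \tag{8}
$$

where $d_j=z+b\rho_0-s(\mathsf E_j|\Psi|^2-\rho_s)$.

Let $\Psi_j$ be $\Psi$ with $X_1,\dots,X_j$ set to zero. We show by induction that

$$
\mathsf E_ju=\mathcal G_j+s\Psi_j\beta_j\sigma_j,\qquad
\mathsf E_j[\Psi^*u+\sigma_0]=\Psi_j^*\beta_j+\Pi_j\sigma_j,
$$

with coefficients depending only on $|\Psi_j|^2$. For $j=0$ this is the first line of Eq. (8), with the values (6).

Next average the relations for $j-1$ over $X_j$, and mark the averaged coefficients by bars. Symmetry under phase rotation and conjugation preserves their form, and $\sigma_{j-1}=\nu_jw_j+\sigma_j$ does not depend on $X_j$. The second line of Eq. (8) then gives

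$$
\sigma_{j-1}=R_j\big(d_j\sigma_j+s\nu_j\Psi_j^*\bar\beta\big),\qquad R_j=(d_j-s\nu_j\bar\Pi)^{-1}.
$$

Substitution yields

$$
\Pi_j=d_jR_j\bar\Pi,\qquad \beta_j=d_jR_j\bar\beta,\qquad \mathcal G_j=\bar{\mathcal G}+\nu_j|\Psi_j|^2R_j\bar\beta^2. \tag{9}
$$

The inequality $\operatorname{Im}(s\Pi_j)\le0$ holds initially and is preserved, so $|R_j|\le1/\operatorname{Im}z$. At the last step $\sigma_J=0$ and $\langle u\rangle=\mathcal G_J$.

Averaging over $\chi$ is diffusion in the complex plane with generator $\tau\partial_\Psi\partial_{\Psi^*}$. This acts as $\mathcal L_0$ on radial functions and as $\mathcal L_1$ on the coefficient of $\Psi$. Averaging over $\theta_j$ multiplies $\beta$ by $e^{-\langle\theta_j^2\rangle/2}$. Equation (9) therefore becomes Eq. (5) as $J\to\infty$.

## V. Results

### A. Temperature effects

Consider a fixed ratio $g/g_{BB}$, so that $\gamma=y_s=0$. For $\tau\ge1$ the theorem gives $G=1/z$, a single line at $gn$.

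For $\tau<1$, set $v=\tau y$, $v_*=\tau\min(1,y_L)$ and $\mathcal D=zd-sv(z+s\rho_0)$. The first two flow equations give

$$
\Pi=\frac{d\,(z+s\rho_0)}{\mathcal D},\qquad \beta=\frac d{\mathcal D}\,e^{-\min(v,v_*)/4\rho_0}.
$$

The function $G_2(z;v)=(d-sv)/\mathcal D$ satisfies $G_2(z;0)=1/z$ and $\partial_vG_2=\rho_0d/\mathcal D^2$. The third equation thus reads $\partial_v\mathcal G=e^{-\min(v,v_*)/2\rho_0}\partial_vG_2$. Integration by parts gives

$$
G(z)=e^{-v_*/2\rho_0}G_2(z;\tau)+\int_0^{v_*}\frac{dv}{2\rho_0}\,e^{-v/2\rho_0}G_2(z;v). \tag{10}
$$

Here $G_2$ is a two-level exchange propagator of the type found in Ref. [6]. Phase fluctuations give the density $v$ of atoms that exchange coherently an exponential distribution.

We now restore units. Let $n_T=\tau n$ be the thermal density, $n_q=n-n_T$ the quasicondensate density, and

$$
n_*=\min\big[n_T,\ (mT/\pi)\ln(L/\xi)\big].
$$

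For $g<0$, the imaginary part of Eq. (10) gives

$$
\boxed{A(x)=\sum_\pm Z_\pm\,\delta(x-x_\pm)+\frac{|x+g_{BB}n_q|}{2(x+gn_q)^2}\,e^{-v(x)/2n_q}\,\mathbf 1_{0<v(x)<n_*}} \tag{11}
$$

with

$$
\begin{gathered}
v(x)=\frac{x(x+g_{BB}n_q)}{g(x+gn_q)},\qquad x_\pm=\frac{-\delta_0\pm R}2,\qquad Z_\pm=\frac12\Big(1\pm\frac{\delta_0}R\Big)e^{-n_*/2n_q},\\
\delta_0=g_{BB}n_q-gn_T,\qquad R=\sqrt{\delta_0^2+4g^2n_qn_T}.
\end{gathered} \tag{12}
$$

The continuum consists of two bands, separated by the gap $-g_{BB}n_q<x<0$. As $\tau\to1$, almost all the weight collapses onto $x=0$. The spectrum thus joins the normal-state line continuously, with no matching prescription.

*Nonmonotonic energy.* The sharp lines solve

$$
x\,(x+g_{BB}n_q-gn_T)=g^2n_qn_T. \tag{13}
$$

For attraction $\delta_0>0$, so the upper line is always the stronger one. Its shift $x_+$ is positive, reduces to Eq. (4) as $\tau\to0$, and vanishes at $\tau=1$. Setting $\partial_\tau x=0$ in Eq. (13) locates its maximum:

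$$
\frac{T_{\max}}{T_{\rm BKT}}=\frac{1+\kappa-\kappa^2}{1+2\kappa},\qquad
x_+^{\max}=\frac{\kappa^2|g|n}{1+2\kappa},\qquad
\kappa=\sqrt{\frac{|g|}{|g|+g_{BB}}}. \tag{14}
$$

For a large fixed ratio $|g|/g_{BB}$, the shift reaches $|g|n/3$ at $T_{\rm BKT}/3$. The lower line runs from $x=-g_{BB}n$ to $x=-|g|n$, and its weight vanishes at both ends.

*Comparison with e-NSCT.* Take a box in which the condensate density equals $n_q$, so that $y_L=0$. For $m|g|\Lambda\to0$, the equations of Refs. [3,9] reduce to

$$
\omega=gn_q+n_T\Big[\frac1g-\frac{n_q}{\omega+g_{BB}n_q}\Big]^{-1}.
$$

With $x=\omega-gn$, this is

$$
x\,(x+g_{BB}n_q+gn_T)=g^2n_qn_T. \tag{15}
$$

The last term in the bracket has the opposite sign to that in Eq. (13). The e-NSCT omits the thermal Hartree shift of the intermediate impurity and the repeated exchange among thermal atoms, each worth $gn_T$. For $|g|\gg g_{BB}$ its doublet is the mirror image of the correct one. The splitting is therefore real in this limit, but the branch that connects to the normal gas is the upper one.

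An exact symmetry checks the sign. At $g=g_{BB}$, the operator $\sum_{\mathbf k}c_{\mathbf k}^\dagger a_{\mathbf k}$, which turns a boson into the impurity, commutes with the quantum Hamiltonian. The impurity spectrum must then contain a copy of the zero-momentum boson line at the chemical potential $g_{BB}(n+n_T)$. Equation (13) has the required root $x=gn_T$, while Eq. (15) does not. Moreover, for $y_L\le1$, Eq. (12) assigns this root the weight $(n_q/n)(L/\xi)^{-\eta}$, which is the condensate fraction.

### B. Impurity–boson interaction effects

For $\gamma>0$, slow thermal atoms produce a frozen random density and broaden the spectrum. The limiting line shape has zero mean. Its variance is $\|H1\|_2^2$, which Eq. (8) gives as

$$
\frac{\overline{x^2}}{g^2n^2}=\rho_s^2-\rho_0^2+\int_0^1dy\,\nu(y)\,\big\langle|\mathsf E_y\Psi|^2\big\rangle. \tag{16}
$$

The last average equals $\rho_0+\tau(y_s-y)$ for $y<y_s$. Beyond $y_s$ it equals $\rho_0\exp\{-\tau[\min(y,y_L)-\gamma]/2\rho_0\}$, or zero if $\rho_0=0$. For $\gamma\le1/2$ and $y_L\ge1-\gamma$, we obtain at every temperature

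$$
\frac{\overline{x^2}}{g^2n^2}=\frac32\big(\rho_s^2-\rho_0^2\big)+2\rho_0^2\Big[1-e^{-\tau(1-2\gamma)/2\rho_0}\Big]. \tag{17}
$$

For $\gamma>0$ the width is nonzero at the transition, and both it and its slope are continuous there.

For $\tau\ge1$ and $\gamma\le1/2$, the rescaling $(y,\rho,z)\to(y/y_s,\rho/\rho_s,z/\rho_s)$ removes all parameters from Eqs. (5) and (6). At and above the transition there is thus one universal line shape, with rms width

$$
\sqrt{3/2}\;|g|n\,\big[1-(1-\gamma)T/T_{\rm BKT}\big]
$$

until this expression reaches zero.

As $\gamma\to1$ the fast window closes, and only the diffusion terms remain in Eq. (5). The spectrum becomes the distribution of the local energy $gn|\Psi|^2$, a single broad feature of the kind anticipated in Ref. [4]. The doublet and the broad peak are opposite limits of the same flow.

## VI. Experimental considerations

### A. Finite-size scales

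At a fixed coupling ratio, the line positions do not depend on $L$. Their total weight is

$$
Z_++Z_-=\left[\frac{\min(L,L_*)}{\xi}\right]^{-\eta},\qquad L_*=\frac{\sqrt{T/m}}{g_{BB}n}. \tag{18}
$$

The length $L_*$ is the distance a thermal atom travels in the mean-field time. For $L>L_*$ the weight saturates at $\exp[-\tau/2(1-\tau)]$, although the condensate fraction continues to zero. The doublet and the nonmonotonic shift therefore need no infrared cutoff. In smaller boxes, the size dependence of the weight measures $\eta$, and the gap between the bands measures $n_q$.

### B. Range of validity

The controlling parameter is a logarithm, and we have not proved a convergence rate. At $T_{\rm BKT}$, $\Lambda\simeq4$ for $mg_{BB}=0.01$, and $\Lambda<1$ for the value $0.5$ used in Ref. [9]. Our formulas are therefore asymptotic benchmarks and are not quantitative at the parameters of that work. The simulations of Ref. [8], at finite $\Lambda$, resolved only one attractive line.

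The theorem does not cover resonant scattering, $m|g|\sim1$. It also does not resolve structure on the smaller scale $|g|mT$, which may contain the widths of the sharp lines and the signatures of vortices.

## VII. Conclusions

Given the standard equal-time description of the dilute 2D Bose gas, Eq. (5) determines the equal-mass polaron spectrum on both sides of the BKT transition and at the transition itself. It replaces the two bath models and the excluded interval of Ref. [9] by one controlled calculation. It confirms a thermal doublet, corrects its energies and weights, and adds two bands caused by phase fluctuations. The next steps are the corrections in $1/\Lambda$ and the inclusion of the two-body bound state at resonant coupling.

## Appendix

### A. Nonresonant terms

Fix $J$. Trim each shell by a factor $\Lambda$ in momentum at both ends of its support. This removes a variance $O(J\ln\Lambda/\Lambda)$, which goes into the error in Eq. (3). Fast momenta now obey $k\ge\Lambda$ and slow momenta obey $q\le1/\Lambda$. For fast shell $j$ and slow shell $i$,

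$$
kq\le\Lambda^{-2}\quad(i>j),\qquad kq\ge\Lambda^2\quad(i<j). \tag{A1}
$$

Define $\psi_0(t)=e^{i\Theta}[\Psi+\zeta(t)]$ by keeping the slow fields static and giving each fast mode the frequency $k^2/2+b\rho_0$.

Consider a Wick monomial in the shell fields. On a Fourier component with total momentum $\mathbf K$ and frequency $\Omega$, the operator $i\partial_t+\nabla^2/2$ acts as $-\Delta$, where $\Delta=K^2/2-\Omega$. By Eq. (A1), $\Delta\to0$ uniformly on the $u$ terms of Eq. (7), and $\Delta\to-b\rho_0$ uniformly on the $w_j$ terms.

We call a monomial *nonresonant* if it has one of these forms:

- **(a)** its only fast factor is one $\zeta_j^*$;
- **(b)** it has at least two fast factors, at least one of them unconjugated;
- **(c)** its only fast factor is one $\zeta_j$, and it contains a slow factor from a shell $i<j$.

**Lemma.** *Let $\mathcal N(t)$ be a fixed finite sum of nonresonant monomials with piecewise linear coefficients. The solution of $(i\partial_t+\nabla^2/2)\phi_1=\mathcal N$ with $\phi_1(0)=0$ tends to zero in every finite $p$-norm, uniformly on bounded times.*

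*Proof.* Each Fourier component of $\phi_1$ contains the time integral of a coefficient multiplied by $e^{i\Delta t}$. This integral is bounded by $C\min(1,|\Delta|^{-1})$. Wick's theorem gives

$$
\|\phi_1\|_2^2\le C\sum_{\rm monomials}\mathbb E\,\min(1,\Delta^{-2}),
$$

where the momenta are drawn independently from their shells with weight $1/k^2$. It suffices to show that $\Pr(|\Delta|\le M)\to0$ for each $M$.

A shell with inner radius $k_a$ has $\int d^2k/k^2\ge c\Lambda$. Along any straight line, the integral of $1/k^2$ over $k>k_a$ is at most $C/k_a$. Allowing for the momentum spacing $2\pi/L$, a strip of width $w$ therefore has probability at most

$$
C\,\frac{w+1/L}{\Lambda k_a}. \tag{A2}
$$

In case (a), $\Delta\ge k^2/2\to\infty$.

In cases (b) and (c), choose an unconjugated fast momentum $\mathbf k_1$, from a shell with inner radius $k_a$. Write $\mathbf K=\mathbf k_1+\mathbf B$. The terms $k_1^2/2$ cancel, so $\Delta=\mathbf k_1\cdot\mathbf B+\Delta'$, where $\mathbf B$ and $\Delta'$ are independent of $\mathbf k_1$.

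The vector $\mathbf B$ contains a second fast momentum in case (b), and a slow momentum from a shell $i<j$ in case (c). Applying Eqs. (A1) and (A2) to that momentum gives $\Pr(|\mathbf B|<1/k_a)\to0$. When $|\mathbf B|\ge1/k_a$, the condition $|\Delta|\le M$ confines $\mathbf k_1$ to a strip of width at most $2Mk_a$. By Eq. (A2), this has probability $O((M+1)/\Lambda)$.

Hence $\|\phi_1\|_2\to0$. Since $\phi_1$ is a Gaussian polynomial of fixed degree, each of its finite $p$-norms is bounded by a constant times its 2-norm [13]. ∎

### B. Dynamics of the bath

We show that $\|\psi(t)-\psi_0(t)\|_p\to0$ on bounded times for every finite $p$.

Derivatives of the slow fields are negligible. So are the terms containing $\nabla\Theta$, since $\|\nabla\Theta\|_4=O(e^{-\Lambda/2})$ and all shell momenta are below $e^{\Lambda/2}/\Lambda$.

Write $F(\psi)=b(|\psi|^2-2+\rho_0)\psi$. If $b\to0$, then $\|F(\psi)\|_2\to0$ by (ii), and convergence in the 2-norm follows from free evolution.

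Otherwise $\gamma=0$, so $\chi=0$, $|\Psi|^2=\rho_0$ and $\langle|\zeta|^2\rangle\to1-\rho_0$. Wick ordering gives

$$
F(\psi_0)=b\,e^{i\Theta}\big[\rho_0\zeta+\Psi^2\zeta^*+2\Psi{:}|\zeta|^2{:}+\Psi^*\zeta^2+{:}|\zeta|^2\zeta{:}\big]+o(1).
$$

The first term supplies the frequency shift already included in $\psi_0$. After $e^{i\theta}$ is approximated by polynomials, the other terms are of types (a) and (b). By the lemma, their contribution to the Duhamel integral vanishes. The ultraviolet projection changes $F(\psi_0)$ by $o(1)$, because the trimmed shells lie a factor $\Lambda$ below the cutoff.

Thus $e(t)=\|\psi-\psi_0\|_2$ satisfies

$$
e(t)\le o(1)+C\int_0^tdt'\,\big\|(1+|\psi|^2+|\psi_0|^2)(\psi-\psi_0)\big\|_2 .
$$

We close this inequality by a Yudovich-type argument [14]. Split the average according to whether $1+|\psi|^2+|\psi_0|^2$ exceeds $M$. Stationarity, (ii) and the Gaussian tails of $\psi_0$ bound the integrand by $Me(t')+Ce^{-c'M}$. Gronwall's inequality gives

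$$
e(t)\le\big[o(1)+Cte^{-c'M}\big]e^{CMt}.
$$

For $t<c'/C$, take $\Lambda\to\infty$ and then $M\to\infty$ to obtain $e(t)\to0$. The constants do not depend on the starting time, so the argument can be repeated to cover any bounded interval. All moments are bounded, so interpolation gives convergence in every finite $p$-norm.

### C. Convergence of the impurity dynamics

As $\Lambda\to\infty$, the shell fields at one point converge in law to increments of independent Gaussian white noises in $y$. We define $\mathcal R$, $P$, $V$ and $H$ on the $L^2$ space of these noises. In the Wick expansion, $P$ keeps the terms with no fast factor. It also keeps those with one unconjugated fast factor whose label is smaller than every slow label.

*Polynomials form a core.* Grade the space by the degree $D$ in $\chi$ and $\zeta$. The operators $P$ and $Q$ preserve this degree. The operator $V$ raises it by at most two and has norm at most $C(D+1)$ on degree $\le D$. A vector of finite degree therefore obeys $\|H^kf\|_2\le C_f^{\,k+1}k!$.

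A symmetric operator with a dense set of such analytic vectors is essentially self-adjoint, by Nelson's theorem [15]. Polynomials of the form (7) are dense in each finite-degree subspace of $\mathcal R$, where $H$ is bounded. They are thus a core for $H$.

The same argument applies to the $J$-shell compression $H_J$. Since $H_Jf\to Hf$ on the core as the shells are refined, the resolvents converge strongly. This proves the convergence of the recursion (9).

*Approximate solution.* Fix $\epsilon>0$ and a time interval. By the core property, there is a piecewise linear curve $f(t)$ of polynomials of the form (7) such that $f(0)=1$ and

$$
\|i\dot f-Hf\|_2<\epsilon .
$$

The vector $(1-P)Vf$ consists of terms of types (a) and (b), and of single-$\zeta$ terms with a slow label smaller than the fast one. Under refinement, the terms in which the smallest slow label shares a shell with the fast label have vanishing norm. Hence $(1-P)Vf$ lies within $\epsilon$ of a finite nonresonant polynomial $\mathcal N(t)$ on a fixed set of shells.

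Now substitute the physical shell fields into $f$ and $\mathcal N$, and let $\phi_1$ be the corrector from the lemma. Put $V_\psi=s(|\psi|^2-1)$. Then

$$
\begin{aligned}
\big(i\partial_t+\tfrac12\nabla^2-V_\psi\big)(f+\phi_1)
={}&(i\dot f-Hf)+\big[\mathcal N-(1-P)Vf\big]\\
&+(V-V_\psi)f-V_\psi\phi_1+o(1).
\end{aligned}
$$

The first two terms have norm at most $\epsilon+o(1)$ each. The third vanishes by Appendix B and Hölder's inequality. The fourth is bounded by $\|V_\psi\|_4\|\phi_1\|_4$ and vanishes by the lemma.

The impurity evolution is unitary for each realization of the bath, so

$$
\limsup_{\Lambda\to\infty}\|\phi(t)-f(t)\|_2\le2\epsilon t .
$$

Also $\|f(t)-e^{-iHt}1\|_2\le\epsilon t$ in the limiting space. Taking averages and letting $\epsilon\to0$ gives $S(t)\to\langle1|e^{-iHt}|1\rangle$, uniformly on the interval. Together with Sec. IV B, this proves the theorem. ∎
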